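\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{corol}[theo]{Corollary}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\p{{\mathfrak p}}
\def\ad{\operatorname{ad}}
\def\dv{\operatorname{div}}
\def\no{\noindent}

\begin{document}

\title{Finite type invariants and fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lin showed that the finite type invariants of any bounded order cannot tell whether a 3-manifold fibers over the circle. We show that, over the rationals, the invariants of all orders together cannot tell either. For every knot $J$ and every $g\geq 2$, capping off the exterior of $J$ with the product of a genus $g$ surface and a circle gives a manifold with the same rational Cochran-Melvin and Goussarov-Habiro invariants as $\Sigma_g\times S^1$. This manifold fibers exactly when $J$ does. More generally, all closed 3-manifolds that have first homology $\Z^n$ and contain the product of a punctured genus two surface and a circle have the same rational Goussarov-Habiro invariants.
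\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ohtsuki's finite type invariants of homology spheres have two standard extensions to arbitrary 3-manifolds. One is due to Cochran and Melvin (\cite{CM}), the other to Goussarov and Habiro (\cite{Go, H}). The basic question in both theories is how much topology these invariants see. Kalfagianni and Lin (\cite{KL}) used knot adjacency to construct, for every $d$, two irreducible 3-manifolds that have the same Cochran-Melvin invariants of order less than $d$, and of which exactly one fibers over $S^1$. Their examples depend on $d$, and this is forced by the method: a knot that is $d$-adjacent to another knot for every $d$ is isotopic to it (\cite{KL1}). Thus their work leaves open whether fibering is detected by the invariants of all orders together.

In this paper we give a negative answer for invariants with torsion-free coefficients. To state our results, let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $\Sigma_{g,1}$ be $\Sigma_g$ minus an open disc. Let $J$ be a knot in an integral homology sphere, with exterior $E(J)$. We set
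$$M_g(J):=E(J)\cup(\Sigma_{g,1}\times S^1),$$
where the longitude of $J$ is glued to $\partial\Sigma_{g,1}$ and the meridian to the circle factor. Thus $M_0(J)$ is the 0-surgery on $J$, and the unknot in $S^3$ gives $\Sigma_g\times S^1$. Throughout the paper, $\mathcal R$ denotes an arbitrary torsion-free abelian group, for example $\Z$ or a field of characteristic zero.

\begin{theo}\label{theo:main}
Let $g\geq 2$ and let $J$ be any knot in an integral homology sphere. Then $M_g(J)$ and $\Sigma_g\times S^1$ have the same $\mathcal R$-valued finite type invariants of all orders, both in the sense of Cochran-Melvin and in the sense of Goussarov-Habiro.
\end{theo}

\begin{corol}\label{corol:fiber}
For every $g\geq2$ there is a family of pairwise non-homeomorphic, closed, irreducible 3-manifolds such that:

\no (a)\ All its members have the homology of $\Sigma_g\times S^1$.

\no (b)\ All its members have the same $\mathcal R$-valued Cochran-Melvin and Goussarov-Habiro invariants, of every order.

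\no (c)\ Infinitely many of its members fiber over $S^1$, and infinitely many do not.
\end{corol}

Theorem \ref{theo:main} is a case of a more general phenomenon: one embedded copy of $\Sigma_{2,1}\times S^1$ hides the rest of a 3-manifold from these invariants. Let ${\mathcal S}_n$ denote the set of oriented homeomorphism classes of closed, connected, oriented 3-manifolds with $H_1\cong\Z^n$. For a framed knot $\gamma\subset M$, let $M(\gamma,J)$ be the result of replacing a tubular neighborhood of $\gamma$ by $E(J)$. Here the longitude of $J$ is glued to the meridian of $\gamma$, and the meridian of $J$ to the framing curve of $\gamma$. This is the 3-dimensional form of the knot surgery of \cite{FS}.

\begin{theo}\label{theo:general}
Suppose that $M\in{\mathcal S}_n$ contains a copy of $\Sigma_{2,1}\times S^1$. Then:

\no (a)\ $M$ has the same $\mathcal R$-valued Goussarov-Habiro invariants, of all orders, as the connected sum of $n$ copies of $S^2\times S^1$.

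\no (b)\ For every framed knot $\gamma\subset M$ disjoint from that copy and every knot $J$ in an integral homology sphere, $M(\gamma,J)$ has the same $\mathcal R$-valued Cochran-Melvin invariants, of all orders, as $M$.
\end{theo}

Cochran and Melvin constructed a rational finite type lift of the Casson invariant that detects homology sphere summands in a class of manifolds that includes the 3-torus. They also gave evidence that Ohtsuki's theory embeds, by connected sum, in the theory of each $H_1$-bordism class. Over the rationals we obtain the opposite behavior.

\begin{corol}\label{corol:casson}
Let $M$ be as in Theorem \ref{theo:general}. For every integral homology sphere $Y$, and every $\mathcal R$-valued finite type invariant $f$ of either kind, we have $f(M\# Y)=f(M)$.
\end{corol}

Several earlier results are related to ours. The LMO invariant (\cite{LMO}) is trivial when $b_1>3$, but there are non-trivial rational finite type invariants for arbitrarily large $b_1$ (\cite{CM}). Bar-Natan and Lawrence (\cite{BL}) found distinct lens spaces with the same LMO invariant, and Funar (\cite{Fu}) found distinct torus bundles with the same quantum invariants. These examples come in finite families, whose members either all fiber or all fail to fiber. The closest precedent for Theorem \ref{theo:general} is an example of Massuyeau (\cite[\S3]{Ma}), who used a handle slide to show that $T^3\#(S^2\times S^1)$ and $\#^4(S^2\times S^1)$ have the same Goussarov-Habiro invariants of order one. We know of no earlier infinite family of irreducible 3-manifolds with the same rational finite type invariants of all orders.

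Our results have the following limits. The hypothesis on $\mathcal R$ cannot be dropped from Theorem \ref{theo:main}, and neither can the bound on $g$ (Remark \ref{rem:sharp}). The manifolds of Corollary \ref{corol:fiber} are toroidal and have $b_1\geq 5$. We do not decide the fibering question for hyperbolic manifolds, for manifolds with the homology of $S^2\times S^1$, or for invariants with torsion coefficients.

The proof regards a rational finite type invariant as a polynomial in the Kontsevich integral of a surgery link. We show that this polynomial satisfies an exact formula of integration by parts. The formula is a version, valid to all orders, of the brane relation of \cite{Ga}, and we derive it with the formal Gaussian integration of \cite{BGRT}. It allows us to replace the Kontsevich integral of a Bing double by an explicit series of trees. Two such series then suffice to remove all other diagrams.

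In Section 2 we deduce the other results stated above from Theorem \ref{theo:general}. In Section 3 we recall the two theories and express their invariants as polynomials. In Section 4 we establish integration by parts, and in Section 5 we prove Theorem \ref{theo:general}. A short appendix records a consequence for symplectic 4-manifolds.

\section{Capped knot exteriors and fibering}

We begin with the topology of the manifolds $M_g(J)$.

\begin{pro}\label{pro:top}
Let $g\geq 2$ and let $J\subset S^3$ be a non-trivial knot.

\no (a)\ $M_g(J)$ is irreducible and lies in ${\mathcal S}_{2g+1}$.

\no (b)\ $M_g(J)$ fibers over $S^1$ if and only if $J$ is fibered.

\no (c)\ If $J$ and $J'$ are hyperbolic and $M_g(J)\cong M_g(J')$, then $E(J)\cong E(J')$.
\end{pro}

\begin{proof}
Both $E(J)$ and $\Sigma_{g,1}\times S^1$ are irreducible and have incompressible boundary. Hence their union is irreducible and their common torus is incompressible. The Mayer-Vietoris sequence gives the homology.

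A fibration of $E(J)$ extends by the projection $\Sigma_{g,1}\times S^1\to S^1$. Conversely, suppose that $M_g(J)$ fibers. The common torus separates, so it is not isotopic to a fiber. It can therefore be made transverse to the fibration (see \cite[Theorem 4.2]{EN}), and $E(J)$ fibers.

If $J$ is hyperbolic, then $E(J)$ is the only hyperbolic piece in the torus decomposition of $M_g(J)$. This gives (c).
\end{proof}

\no{\bf Proof of Theorem \ref{theo:main}:} Let $M=\Sigma_g\times S^1$ and let $\gamma=\{{\rm pt}\}\times S^1$, with the product framing. Then $M_g(J)=M(\gamma,J)$. Since $g\geq2$, there is a copy of $\Sigma_{2,1}\times S^1$ in the complement of $\gamma$. Theorem \ref{theo:general}(b) gives the statement for Cochran-Melvin invariants. Theorem \ref{theo:general}(a), applied to both manifolds, gives it for Goussarov-Habiro invariants. \qed
\smallskip

\no{\bf Proof of Corollary \ref{corol:fiber}:} Already among the 2-bridge knots there are infinitely many fibered and infinitely many non-fibered hyperbolic knots, with pairwise non-homeomorphic exteriors. By Theorem \ref{theo:main} and Proposition \ref{pro:top}, the corresponding manifolds $M_g(J)$ form the required family. \qed
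\smallskip

\no{\bf Proof of Corollary \ref{corol:casson}:} If $J$ bounds a disc in $Y$, then $M(\gamma,J)=M\# Y$. Now apply Theorem \ref{theo:general}. \qed

\begin{remark}\label{rem:sharp}{\rm Theorem \ref{theo:main} fails for $g=0$, because the Conway coefficients of a 0-surgery are of finite type (\cite{CM}). It fails for $g=1$, because of the lift of the Casson invariant mentioned in the Introduction. It also fails with torsion coefficients. Indeed, by \cite{CM} the quantum $SO(3)$ invariant at a prime $p$ is determined by finite type invariants with values in the groups $\Z/p^k$. For $p>3$ it distinguishes $\Sigma_g\times S^1$ from its connected sum with the Poincar\'e sphere.}
\end{remark}

The rest of the paper is devoted to Theorem \ref{theo:general}. The homomorphisms ${\mathcal R}\to\Q$ separate the points of $\mathcal R$, so from now on all invariants are $\Q$-valued.

\section{Finite type invariants of 3-manifolds}

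A framed link in a 3-manifold is {\em admissible} if its components are null-homologous and $\pm1$-framed and have pairwise linking numbers zero. We refer to \cite{H, GGP} for $Y$-graphs and tree claspers. Recall that $Y_k$-equivalence is generated by surgery on tree claspers with $k$ nodes.

\begin{defi}
A function $f:{\mathcal S}_n\to\Q$ is a Cochran-Melvin (CM) invariant of order $\leq d$ if
$$\sum_{C'\subset C}(-1)^{\# C'}f(M_{C'})=0$$
for every $M\in{\mathcal S}_n$ and every admissible link $C\subset M$ with $d+1$ components. Here $M_{C'}$ is the result of surgery on $C'$. It is a Goussarov-Habiro (GH) invariant of order $\leq d$ if the same holds for every collection $C$ of $d+1$ disjoint $Y$-graphs.
\end{defi}

A GH invariant of order $\leq d$ is constant on $Y_{d+1}$-equivalence classes (\cite{H}). We need a similar fact for CM invariants. By a {\em null move} in a compact submanifold we mean a sequence of $\pm1$-surgeries inside it, each on a knot that is null-homologous in the submanifold at that stage.

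\begin{lem}\label{lem:null}
Let $f$ be a CM invariant of order $\leq d$.

\no (a)\ Given null moves in $d+1$ disjoint submanifolds of $M$, the alternating sum of $f$ over all subsets of these moves is zero.

\no (b)\ Surgery on a tree clasper with two nodes is a null move in a regular neighborhood of the clasper.

\no (c)\ $f$ is constant on $Y_k$-equivalence classes for $k\geq 5d+6$.
\end{lem}

\begin{proof}
(a) Telescoping each move reduces us to the case of single surgeries. Knots that are null-homologous in disjoint submanifolds have linking number zero, so they form an admissible link.

(b) Such a surgery amounts to regluing the neighborhood along a surface by an element of the commutator subgroup of the Torelli group (\cite{H}, \cite[Appendix]{Ma}). By \cite{J}, this element is a product of Dehn twists along separating curves. Each twist is a $\pm1$-surgery on a curve that bounds in a parallel copy of the surface.

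(c) A tree clasper $C$ with $k$ nodes has $k-1$ edges that join two nodes, and each of them is adjacent to at most four others. So we can choose $d+1$ pairwise disjoint ones. Cut every other such edge into a Hopf-linked pair of leaves. This replaces $C$ by $d+1$ trees with two nodes and some $Y$-graphs.

Surgery on a proper subcollection of these pieces does nothing. Indeed, some remaining piece has a leaf whose partner is missing. That leaf bounds a disc disjoint from everything else, so the piece can be deleted, and we repeat. Now perform surgery on the $Y$-graphs, and apply (a) and (b) to the $d+1$ trees. The alternating sum is $\pm(f(M_C)-f(M))$.
\end{proof}

Next we fix our notation for diagrams, following \cite{BGRT}. Let $S$ be a finite set of colors. We consider rational series of Jacobi diagrams with legs colored by $S$, modulo the AS and IHX relations. Colors are extended multilinearly, and the product is disjoint union. The {\em degree} of a diagram is its number of trivalent vertices, which we call simply vertices. The strut with ends $a,b$ is written $ab$. If $\xi$ is a Lie series in the colors, then $\langle a,\xi\rangle$ is the corresponding series of trees, with root colored $a$.

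Let $\p=\p(S)$ be the space of series of connected diagrams of degree at least one, including diagrams without legs. It is finite dimensional in each degree. Its degree one part is spanned by $Y$-shaped trees, since a diagram with a looped edge vanishes by AS. For $\mu$ of degree one, let $\p_\mu$ be the affine space of all $P\in\p$ with degree one part $\mu$. A {\em polynomial} on such a space is a polynomial in finitely many coordinates. A subset is {\em dense} if no non-zero polynomial vanishes on it.

A {\em Gaussian} is a series $G=\exp(Q+P)$, where $P\in\p$ and the {\em strut part} $Q$ is a linear combination of struts. If $Q$ is non-degenerate on a subset $U\subset S$, the formal integral $\int G\,dU$ of \cite{BGRT} is a Gaussian in the colors $S\setminus U$. It is computed by removing the struts of $Q$ with both ends in $U$, and gluing the other $U$-legs in pairs by minus the inverse matrix. Formal integration satisfies Fubini's theorem. It is invariant under changes of sign and translations of the variables of integration.

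Any series is recovered by gluing its $a$-legs to the $p$-legs of $e^{ap}$, where $p$ is a new color. Thus we can define an operation on legs by its effect on exponentials. We need two such operations:
\begin{align*}
m^{ab}_x\,(e^{ap+bq})&=\exp\langle x,\log(e^pe^q)\rangle,\\
\Upsilon_{u,x}\,(e^{xp+uq})&=e^{xp}\exp\langle u,\log(e^pe^q)\rangle .
\end{align*}
Under the Poincar\'e-Birkhoff-Witt isomorphism $\chi$, the first joins the strands $a$ and $b$ into a strand $x$. The second doubles the strand $x$ and joins one copy to $u$. A {\em basing move} on $x$ replaces $m^{ab}_xH$ by $m^{ba}_xH$, where $H$ is a Gaussian (compare \cite{GK}).

We use the Kontsevich integral defined by a rational even associator. As in \cite{LMO}, it is multiplied by the value $\nu$ of the unknot along each component on which surgery will be done. A {\em based link} is a framed oriented link, decomposed into elementary tangles, with a base point on each component. Cutting its Kontsevich integral at the base points and applying $\chi^{-1}$ gives {\em the Gaussian of the based link}. Its strut part is $\frac12\sum{\rm lk}(a,b)\,ab$. We will use the following known facts.
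\smallskip

\no (Z1)\ An isotopy, or a change of base points, changes the Gaussian by basing moves (\cite{BGRT, GK}).

\no (Z2)\ If a component $s$ is cut at its base point and replaced by parallel copies $s_i$, some of them reversed, the Kontsevich integral changes by the substitution $s\mapsto\sum\pm s_i$ (\cite{LM}).

\no (Z3)\ If $u$ is slid over $x$ and the base points are at the feet of the band, the Gaussian changes by $\Upsilon_{u,x}$ (\cite{LMMO, BGRT}).

\no (Z4)\ Let $U$ be a sublink with unimodular linking matrix. Then $\int G\,dU$ is unaffected by basing moves on $U$. There is a Gaussian $c_U$ without legs, depending only on the rank and signature of that matrix, such that $c_U\int G\,dU$ is the Kontsevich-LMO invariant of the other components in the surgered homology sphere. For tangles, the same formula gives an invariant of tangles in homology balls (\cite{BGRT, CHM}).

\no (Z5)\ The framed string links with zero linking matrix in homology balls, modulo $Y_{k+1}$-equivalence, form a finitely generated nilpotent group $\Gamma$. Each of them is $Y_1$-equivalent to the trivial one. The Kontsevich-LMO invariant is multiplicative, and for $i\leq k$ it induces an isomorphism from $(Y_i\Gamma/Y_{i+1}\Gamma)\otimes\Q$ to the degree $i$ part of $\p$ (\cite{Go, H}, \cite[\S\S7--8]{CHM}).
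\smallskip

By (Z4) we may speak of the Gaussian of a based link in a homology sphere, and (Z1)--(Z4) hold for these links too. We write $c$ for $c_U$ when the matrix has rank two and signature zero.

A {\em bottom tangle} $T$ is a framed oriented tangle of arcs in a homology ball, with the two ends of each arc adjacent on the bottom. We close it by small arcs outside the ball and put the base points on these arcs. This defines the Gaussian of $T$. If $T$ has $n$ components and zero linking matrix, we write its Gaussian as $e^{P(T)}$, and we write $M_T\in{\mathcal S}_n$ for the result of surgery on its closure.

\begin{pro}\label{pro:poly}
(a)\ Suppose that some bottom tangle has Gaussian $\exp(Q+P)$ with $P\in\p_\mu$. Then the series $P\in\p_\mu$ that arise from bottom tangles with strut part $Q$ are dense in $\p_\mu$. The same holds after adding to $\mu$ any integer combination of $Y$-shaped trees.

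\no (b)\ Let $f$ be a CM invariant on ${\mathcal S}_n$, and let $\mu$ be the degree one part of some $P(T)$. There is a polynomial $\Phi$ on $\p_\mu$ such that $f(M_T)=\Phi(P(T))$ whenever $P(T)\in\p_\mu$.

\no (c)\ Let $f$ be a GH invariant on ${\mathcal S}_n$. There is a polynomial $\Phi$ on $\p$ such that $f(M_T)=\Phi(P(T))$ for all $T$.
\end{pro}

\begin{proof}
Take $k$ large and work modulo degrees greater than $k$. Write $e^{P(\sigma)}$ for the Gaussian of $\sigma\in\Gamma$. By (Z5), the coordinates of $P(\sigma)$ are polynomial coordinates on the Malcev completion of $\Gamma$. The degree one part of $P(\sigma)$ records the triple linking numbers. Let $\Gamma'$ be the subgroup on which they vanish. The coordinates of degree at least two are then coordinates on the Malcev completion of $\Gamma'$, and $\Gamma'$ is dense in that completion.

Insert $\sigma$ into a given bottom tangle, along parallel strands taken one from each component. In degree $i$, the logarithm of the Gaussian changes by the degree $i$ part of $P(\sigma)$, plus a polynomial in its parts of lower degree. Such a triangular map is a polynomial automorphism. This proves (a).

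Insertion into the trivial bottom tangle identifies string links with bottom tangles. By Lemma \ref{lem:null}(c) and its GH counterpart, $f$ thus defines a function on $\Gamma$. A function on a finitely generated nilpotent group that vanishes on a power of the augmentation ideal is a matrix coefficient of a unipotent representation. It therefore extends to a polynomial on the Malcev completion. In the GH case this applies to $\Gamma$, and (c) follows.

By the classification of string links up to $Y_2$-equivalence (\cite{Me}), an element of $\Gamma'$ is $Y_2$-equivalent to a product of Whitehead string links, local trefoils and Poincar\'e summands. Each of these is obtained from the trivial string link by a null move in its exterior. By Lemma \ref{lem:null}(b), so is every element of $\Gamma'$. Hence, in the CM case, Lemma \ref{lem:null}(a) shows that $f$ is a polynomial on each coset of $\Gamma'$. This is (b).
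\end{proof}

\section{Integrating by parts}

A {\em field} is a series of connected diagrams, each with one distinguished leg. This leg is called the {\em output} and is labeled $\partial_x$ for some color $x$. A field is {\em proper} if each of its diagrams has a vertex. For $z\neq x$, the field given by a single strut with ends $z$ and $\partial_x$ is written $z\partial_x$.

If $X$ is a diagram, possibly disconnected, with one output $\partial_x$, let $\dv X$ be the sum of all ways of gluing the output to an $x$-leg. For a field $V$ we have
$$\dv(Ve^P)=(\delta_VP)\,e^P,\qquad \delta_VP:=\dv V+V(P),$$
where $V(P)$ is the sum of all ways of gluing the output to a leg of $P$ of the corresponding color. If $V$ is proper and $P\in\p$, then $\delta_VP$ has degree at least two.

We call $P,P'\in\p$, or their exponentials, {\em gauge equivalent} if they are joined by finitely many paths $P_\lambda$ satisfying
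$$\frac{d}{d\lambda}P_\lambda=\delta_{V_\lambda}P_\lambda .$$
Here $V_\lambda$ is proper, and $P_\lambda$ and $V_\lambda$ are polynomial in $\lambda$ in each degree. Gauge equivalence preserves each $\p_\mu$.

\begin{lem}\label{lem:gauge}
Let $G$ be a Gaussian in the colors $S\sqcup U$, where $U$ may be empty. Suppose that its strut part involves only $U$ and is non-degenerate there. For $x\in S$ and $u\in U$, each of the following operations on $G$ changes $\int G\,dU$ by a gauge equivalence with output $\partial_x$:

\no (i)\ a basing move on $x$;

\no (ii)\ the operation $\Upsilon_{u,x}$;

\no (iii)\ the substitution $x\mapsto x\pm u$.
\end{lem}

\begin{proof}
In each case we join $G$ to its image by Gaussians $G_\lambda$ with constant strut part, such that
\begin{equation}\label{eq:path}
\frac{d}{d\lambda}G_\lambda=\dv(V_\lambda G_\lambda),
\end{equation}
where $V_\lambda$ is a proper field plus a multiple of $u\partial_x$.

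For (i), let $G=m^{ab}_xH$. Put
$$\xi_\lambda=\log(e^{\lambda q}e^pe^{(1-\lambda)q})=e^{\lambda\ad q}\xi_0,$$
and apply to $H$ the operation $e^{ap+bq}\mapsto\exp\langle x,\xi_\lambda\rangle$. This interpolates between $m^{ab}_xH$ and $m^{ba}_xH$. We have
$$\frac{d}{d\lambda}\exp\langle x,\xi_\lambda\rangle=\langle x,[q,\xi_\lambda]\rangle\exp\langle x,\xi_\lambda\rangle
=\dv\Big(\langle x,[q,\partial_x]\rangle\exp\langle x,\xi_\lambda\rangle\Big),$$
because gluing the output to the adjacent $x$-leg gives zero. Gluing $H$ to the $p$- and $q$-legs gives (\ref{eq:path}), with $V_\lambda$ proper.

For (ii), put $\eta_\lambda=\log(e^{\lambda p}e^q)$ and define $\Upsilon^\lambda_{u,x}$ by $e^{xp+uq}\mapsto e^{xp}\exp\langle u,\eta_\lambda\rangle$. These operations form a one-parameter group. We have $\frac{d}{d\lambda}\eta_\lambda=\beta(\ad\eta_\lambda)p$, where $\beta(h)=h/(e^h-1)$. Hence
$$\frac{d}{d\lambda}\Big(e^{xp}\exp\langle u,\eta_\lambda\rangle\Big)
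=\dv\Big(\langle u,\beta(\ad\eta_\lambda)\partial_x\rangle\, e^{xp}\exp\langle u,\eta_\lambda\rangle\Big).$$
Since $\beta(0)=1$, we obtain (\ref{eq:path}), with $V_\lambda$ equal to $u\partial_x$ plus a proper field.

For (iii), use $x\mapsto x\pm\lambda u$ and $V_\lambda=\pm u\partial_x$.

Integration over $U$ commutes with $\dv$. Moreover $\int V_\lambda G_\lambda\,dU=V'_\lambda\int G_\lambda\,dU$, where $V'_\lambda$ collects the components that contain the output. The $u$-leg of $u\partial_x$ must be glued to a component with a vertex, so $V'_\lambda$ is proper.
\end{proof}

For the rest of the paper we fix a CM or GH invariant $f$. We let $\Phi$ be the polynomial of Proposition \ref{pro:poly}. Its domain is $\p_\mu$ in the CM case and $\p$ in the GH case.

\begin{pro}\label{pro:parts}
For every proper field $V$ and every $P$ in the domain of $\Phi$, we have
$$d\Phi_P(\delta_VP)=0.$$
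Thus $\Phi$ is constant on gauge equivalence classes.
\end{pro}

\begin{proof}
In the GH case, the degree one parts $\mu$ of the series $P(T)$ are dense, by Proposition \ref{pro:poly}(a). So in both cases it suffices to work on one such $\p_\mu$.

Let $D$ range over the diagrams all of whose components have degree at least two. A polynomial on a vector space is given by a linear form on its symmetric algebra, evaluated on exponentials. Hence there is a linear form $F$ on series in the $De^\mu$ such that $F(e^P)=\Phi(P)$, and such that $F(De^\mu)=0$ when $D$ has large degree.

Let $\mathcal X$ be the space of series in the products $VDe^\mu$, where $V$ is a proper field consisting of one diagram. Give such a product the {\em weight} $\deg V+\deg D$. Then $\dv$ maps $\mathcal X$ into the domain of $F$, and $F\circ\dv$ vanishes in large weights. We will show that it vanishes on all of $\mathcal X$. This suffices, because $d\Phi_P(\delta_VP)=F(\dv(Ve^P))$.

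Fix $x\in S$ and take two new colors $u,w$. Let $T$ be a bottom tangle with components $S\sqcup\{u,w\}$, whose Gaussian $G$ has strut part $uw$. Closing $u$ and $w$ and performing surgery on them gives a bottom tangle $T_1$ with components $S$. Let $T_2$ be obtained in the same way after sliding $u$ over the closure of $x$, along a fixed band outside the ball of $T$. Then $M_{T_1}=M_{T_2}$.

By (Z1), (Z3) and (Z4), the Gaussians of $T_1$ and $T_2$ are $c\int G\,du\,dw$ and $c\int G^*du\,dw$. Here $G^*$ is obtained from $G$ by basing moves, then $\Upsilon_{u,x}$, then more basing moves. The base points move only outside the ball of $T$. So each step is a linear operation on $G$, given by gluing on diagrams that do not depend on $T$, and it makes sense for every Gaussian with strut part $uw$. Basing moves on $u$ and $w$ do not affect the integral. For the other steps we integrate (\ref{eq:path}) over $\lambda$, $u$ and $w$, and obtain
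$$c\int G^*du\,dw-c\int G\,du\,dw=\dv X(G).$$
The operation $X$ is linear, and $X(G)\in\mathcal X$ whenever $G$ is a Gaussian with strut part $uw$ and $\log\big(c\int G\,du\,dw\big)\in\p_\mu$. If such a $G$ comes from a tangle, then
\begin{equation}\label{eq:slide}
F(\dv X(G))=f(M_{T_2})-f(M_{T_1})=0.
\end{equation}

Now let $V$ be a single proper diagram with output $\partial_x$, and let $V^w$ be obtained by coloring its output $w$. Take
$$G=c^{-1}\exp(uw+P+\epsilon V^w),\qquad P\in\p_\mu .$$
There are no $u$-legs outside $e^{uw}$, so $c\int G\,du\,dw=e^P$. The strut part $uw$ and the degree one part $\mu$ are realized by placing a clasp of $u$ and $w$ beside a tangle that realizes $\mu$. Hence Proposition \ref{pro:poly}(a) shows that $F(\dv X(G))=0$ for all $P\in\p_\mu$ and all integers $\epsilon$. This identity is polynomial in $\epsilon$ and $P$. Taking the coefficient of $\epsilon$, and then the coefficients of the monomials in $P$, we find that for every $D$
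$$X_{V,D}:=X(c^{-1}V^wD\,e^{uw+\mu})\in{\mathcal X}\qquad{\rm and}\qquad F(\dv X_{V,D})=0 .$$

Every term of $X_{V,D}$ contains all the vertices of $V$ and $D$. The basing moves, and the proper part of the field in Lemma \ref{lem:gauge}(ii), contribute only terms with additional vertices. So the part of lowest weight comes from the strut $u\partial_x$, multiplied by the image of $V^wDe^{uw+\mu}$ under $x\mapsto x+\lambda u$. Outside $e^{uw}$ there is exactly one $w$-leg. In the integral it must be glued to the $u$-leg of $u\partial_x$, and no other $u$-leg can occur. Therefore
$$X_{V,D}=-VDe^\mu+(\hbox{terms of greater weight}).$$
Descending induction on the weight now gives $F(\dv(VDe^\mu))=0$.
\end{proof}

Every link is the closure of a bottom tangle. Thus (Z1), Lemma \ref{lem:gauge}(i) and Proposition \ref{pro:parts} give the following.

\begin{corol}\label{corol:any}
Let $M$ be obtained by surgery on a based link with zero linking matrix in a homology sphere. If $P$ is in the domain of $\Phi$ and $e^P$ is gauge equivalent to the Gaussian of this link, then $f(M)=\Phi(P)$. \qed
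\end{corol}

The next statement expresses the fact that $f$ does not depend on a basis of the first homology.

\begin{pro}\label{pro:linear}
Let $z\neq x$ be colors in $S$. In the CM case, suppose that $z\partial_x(\mu)=0$. Then $d\Phi_P(z\partial_x(P))=0$ for every $P$ in the domain of $\Phi$.
\end{pro}

\begin{proof}
Put $P_\lambda=\log(\Upsilon^\lambda_{z,x}e^P)$. Its degree one part is obtained from that of $P$ by $x\mapsto x+\lambda z$, so $P_\lambda$ stays in the domain of $\Phi$.

Close a bottom tangle $T$ and move the base points of $z$ and $x$ to the feet of a fixed band outside its ball. This changes $P(T)$ by a fixed triangular map, so the resulting series $P$ are dense in the domain of $\Phi$. For these $P$, (Z3) and Corollary \ref{corol:any} give $\Phi(P_1)=\Phi(P)$. Hence this holds for all $P$. By iteration, the polynomial $\Phi(P_\lambda)$ is constant on the positive integers, so it is constant.

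By the computation in Lemma \ref{lem:gauge}(ii), the derivative of $P_\lambda$ at $\lambda=0$ is $z\partial_x(P)+\delta_VP$, with $V$ proper. Proposition \ref{pro:parts} finishes the proof.
\end{proof}

\section{Erasing the knot $J$}

In this section we prove Theorem \ref{theo:general}. First we describe a surgery presentation of a manifold $M\in{\mathcal S}_n$ that contains $\Sigma_{2,1}\times S^1$.

Replace $\Sigma_{2,1}\times S^1$ by $D^2\times S^1$, with $\partial D^2=\partial\Sigma_{2,1}$. This gives a closed manifold $N$ and a framed knot $K=\{0\}\times S^1\subset N$. We have $H_1(M)=H_1(N)\oplus\Z^4$. Hence the linking matrix of a surgery presentation of $N$ is congruent to the sum of a unimodular matrix and a zero matrix. So $N$ is obtained by surgery on a link $L$ with zero linking matrix in a homology sphere. We denote the components of $L$ by $z_1,\dots,z_{n-4}$, and we place $K$ in the complement of $L$. After handle slides we may assume that ${\rm lk}(K,z_j)=0$ for $j>1$.

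Surgery with framing zero on the Borromean rings gives $T^3$, and the dual knots are coordinate circles. Thus 0-surgery on the Bing double of the core of $D^2\times S^1$ gives $\Sigma_{1,1}\times S^1$, with the same product structure on the boundary. It follows that $M$ is obtained by surgery on $L$ together with the Bing doubles $x_1\cup y_1$ and $x_2\cup y_2$ of two parallel copies of $K$. We put
$$S=\{x_1,y_1,x_2,y_2,z_1,\dots,z_{n-4}\}.$$

Let $\tau$ be the following tangle, with two oppositely oriented ends at the bottom and two at the top. It consists of a cap $a$ joining the bottom ends, a cup $b$ joining the top ends, and a 0-framed circle $y$ that encircles the tips of $a$ and $b$. The Bing double of a knot is obtained by inserting $\tau$ into two oppositely oriented parallel copies of the knot. Let $I(a,b,y)$ be the Gaussian of $\tau$, with $y$ cut at a base point and with a factor $\nu$ on each of $y$ and $b$. We orient $y$ so that the strut part of $I$ is $y(a-b)$.

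In Kirby calculus $\tau$ acts as an identity (compare \cite{CHM}). Indeed, place above $\tau$ a tangle with an arc $b'$ that joins the ends of $b$. Then $x=b\cup b'$ is closed. Sliding $a$ over $x$ and canceling $x\cup y$ gives back the upper tangle, with $b'$ renamed $a$.

\begin{lem}\label{lem:identity}
We have $\ c\int m^{bb'}_x\big(I\,e^{b'q}\big)\,dx\,dy=e^{aq}$.
\end{lem}

\begin{proof}
The strut part of the integrand is $y(a-x)+xq$. So the left side has the form $\exp(aq+R(a,q))$, with $R\in\p(\{a,q\})$. Take as upper tangle a clasp of two arcs $b'$ and $r$, with Gaussian $H(b',r)=\exp(b'r+\cdots)$. By the preceding paragraph and (Z4), gluing the $q$-legs of $\exp(aq+R)$ to the $b'$-legs of $H(b',r)$ gives $H(a,r)$. If $R$ were non-zero, with lowest term $R_j$ in degree $j$, the two sides would differ in degree $j$ by $R_j(a,r)\neq0$.
\end{proof}

Let $G_0$ be the Gaussian of $L\cup K$, where $K$ has the color $s$. It is recovered by gluing its $s$-legs to the $t$-legs of $e^{st}$. By (Z2), each parallel copy of $K$ then carries $e^{t}$ or $e^{-t}$, according to its orientation. The component $x$ of a Bing double runs along $b$, along $K$, along $a$, and back along $K$. So the diagrams on $a$ are conjugated by $e^t$. Accordingly, put
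$${\mathcal G}:=e^{-ap}\;m^{bb'}_x\big(I(a,b,y)\exp\langle b',e^{\ad t}p\rangle\big),\qquad
B(x,y,t):=\int{\mathcal G}\,da\,dp .$$
This integral simply glues the $a$-legs to the $p$-legs. For suitable base points, the Gaussian of our surgery link for $M$ is therefore
\begin{equation}\label{eq:link}
\int e^{-st}\,G_0\;B(x_1,y_1,t)\,B(x_2,y_2,t)\,ds\,dt .
\end{equation}
Here and below, $\int e^{-st}(\,\cdot\,)\,ds\,dt$ is the sum of all ways of gluing all the $s$-legs to all the $t$-legs.

\begin{lem}\label{lem:bing}
The Gaussian $B(x,y,t)$ is gauge equivalent to
$$c^{-1}\exp\langle x,e^{\ad t}y-y\rangle,$$
by fields with outputs $\partial_x$ and $\partial_y$.
\end{lem}

\begin{proof}
We integrate $\mathcal G$ over $x,y$ instead of over $a,p$. Lemma \ref{lem:identity}, with $q=e^{\ad t}p$, gives
$$\int{\mathcal G}\,dx\,dy=c^{-1}\exp\langle a,e^{\ad t}p-p\rangle .$$
Let ${\mathcal G}'(a,p,u,w)$ be obtained from $\mathcal G$ by substituting $x=a+u$ and $y=p+w$. The strut part $-ap+y(a-x)+xp$ of $\mathcal G$ becomes $-uw$. By translation invariance,
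\begin{align*}
\int{\mathcal G}'(x,y,u,w)\,du\,dw&=c^{-1}\exp\langle x,e^{\ad t}y-y\rangle,\\
\int{\mathcal G}'(x-u,y-w,u,w)\,du\,dw&=B(x,y,t).
\end{align*}
Now apply Lemma \ref{lem:gauge}(iii) twice.
\end{proof}

Set $W_i:=\langle x_i,e^{\ad t}y_i-y_i\rangle$ for $i=1,2$. We need two properties of these series. First, every term of $W_i$ has a $t$-leg. Second,
\begin{equation}\label{eq:shear}
t\partial_{x_i}(W_i)=\langle t,e^{\ad t}y_i-y_i\rangle=0,
\end{equation}
because each term has two $t$-legs at one vertex.

Let $\mathfrak a$ be the sum of $\p(S\sqcup\{s,t\})$ and the span of the struts $ss$, $sx_2$ and $sz_j$. For $A\in\mathfrak a$, define $\pi(A)$ by
$$e^{\pi(A)}=\int e^{-st}e^A\,ds\,dt .$$
Every strut of $A$ has an $s$-leg, and every $t$-leg of $A$ lies on a diagram with a vertex. Hence $\pi(A)\in\p(S)$, and $\pi$ is polynomial in each degree. Put $\Psi=\Phi\circ\pi$ and $A_M=\log(c^{-2}G_0)$. The series $A_M$ involves only the colors $s$ and $z_j$.

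The integral in (\ref{eq:link}) commutes with $\dv$ for the outputs $\partial_{x_i},\partial_{y_i}$, and it takes proper fields to proper fields. So Lemma \ref{lem:bing} and Corollary \ref{corol:any} give
\begin{equation}\label{eq:value}
f(M)=\Psi(W_1+W_2+A_M).
\end{equation}
In the GH case, $\Psi$ is a polynomial on $\mathfrak a$. In the CM case, we take $\mu$ to be the degree one part of $\pi(W_1+W_2+A_M)$. Then $\Psi$ is a polynomial on the affine space of those $A$ that agree with $W_1+W_2+A_M$ in degrees zero and one.

\begin{lem}\label{lem:psi}
We have $d\Psi_A(\delta_VA)=0$ for every $A$ in the domain of $\Psi$, in each of the following cases:

\no (i)\ $V$ is a proper field with output $\partial_{x_2}$;

\no (ii)\ $V=t\partial_{x_1}$;

\no (iii)\ $f$ is a GH invariant, and $V=s\partial_{x_2}$ or $V=z_j\partial_{x_2}$.
\end{lem}

\begin{proof}
Write $\int e^{-st}Ve^A\,ds\,dt=V'e^{\pi(A)}$. The integral commutes with $\dv$, so $d\pi_A(\delta_VA)=\delta_{V'}\pi(A)$. If $V$ is proper or $V=s\partial_{x_2}$, then $V'$ is proper and Proposition \ref{pro:parts} applies. If $V=z_j\partial_{x_2}$, then $V'=V$ and Proposition \ref{pro:linear} applies.

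For (ii), write the strut part of $A$ as $s\ell$ plus a multiple of $ss$, where $\ell$ is a linear combination of $x_2$ and the $z_j$. Then $V'$ is $\ell\partial_{x_1}$ plus a proper field. In the GH case we conclude by Propositions \ref{pro:parts} and \ref{pro:linear}. In the CM case, $\ell=\sum{\rm lk}(K,z_j)z_j$ is zero or a multiple of $z_1$. The only term of $\mu$ with an $x_1$-leg is $\langle x_1,[\ell,y_1]\rangle$. Thus $\ell\partial_{x_1}(\mu)=0$, and the same two propositions apply.
\end{proof}

\no{\bf Proof of Theorem \ref{theo:general}:} We proceed in three steps and then draw the two conclusions.
\smallskip

{\em Step 1. Let $A$ be in the domain of $\Psi$, and suppose that $A-W_1$ has no $x_1$-legs. Let $D$ be a connected diagram with a $t$-leg and no $x_1$-leg. Suppose that $D$ has degree at least one, and at least two in the CM case. Then $d\Psi_A(D)=0$.}

Let $D'$ be obtained from $D$ by changing the color of one $t$-leg to $x_1$. By (\ref{eq:shear}),
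$$t\partial_{x_1}(A+\epsilon D')=\epsilon D .$$
Lemma \ref{lem:psi}(ii) gives $\epsilon\,d\Psi_{A+\epsilon D'}(D)=0$. This is a polynomial identity in $\epsilon$, so we may divide by $\epsilon$ and then set $\epsilon=0$.
\smallskip

In the next two steps, $A=W_1+W_2+A_0$ is in the domain of $\Psi$ and $D\in\mathfrak a$ is a connected diagram. Both $A_0$ and $D$ involve only the colors $s$ and $z_j$.
\smallskip

{\em Step 2. If $D$ contains a cycle, then $d\Psi_A(D)=0$.}

We may assume that $D$ has degree at least two, since otherwise it is zero. Cut an edge of a cycle, and label the two new legs $x_2$ and $\partial_{x_2}$. The result is connected, so it is a proper field $V$. It has just one $x_2$-leg, and $W_2$ contains all the $x_2$-legs of $A$. Hence
$$\delta_VA=D+V(W_2).$$
Each term of $V(W_2)$ has a $t$-leg, no $x_1$-leg, and degree at least two. So $d\Psi_A(V(W_2))=0$ by Step 1, and the claim follows from Lemma \ref{lem:psi}(i).
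\smallskip

{\em Step 3. In the GH case, $d\Psi_A(D)=0$ also when $D$ is a tree or a strut.}

Choose a leg of $D$ and let $r$ be its color. If $D$ is a strut, choose the leg so that the other end has the color $s$. Let $D'\in\mathfrak a$ be obtained by changing the color of the chosen leg to $x_2$. Then
$$r\partial_{x_2}(A+\epsilon D')=r\partial_{x_2}(W_2)+\epsilon D .$$
By Step 1, applied at the point $A+\epsilon D'$, the differential of $\Psi$ there vanishes on the first summand. So Lemma \ref{lem:psi}(iii) gives $\epsilon\,d\Psi_{A+\epsilon D'}(D)=0$, and we conclude as in Step 1.
\smallskip

To prove (a), let $f$ be a GH invariant. By Steps 2 and 3, the polynomial $\Psi(W_1+W_2+A_0)$ does not depend on $A_0$. For $A_0=0$ there are no $s$-legs, while every term of $W_1+W_2$ has a $t$-leg. Hence $\pi(W_1+W_2)=0$, and (\ref{eq:value}) becomes
$$f(M)=\Phi(0).$$
The right side is the same for all $M\in{\mathcal S}_n$ that contain $\Sigma_{2,1}\times S^1$. The open book with page $\Sigma_{2,1}$ and trivial monodromy is $\#^4(S^2\times S^1)$. Since $n\geq4$, the manifold $\#^n(S^2\times S^1)$ is therefore one of these $M$.

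To prove (b), let $f$ be a CM invariant. We regard $\gamma$ as a framed knot in the complement of $L\cup K$. Add to the surgery presentation the knot $\gamma$, with its framing, and a 0-framed meridian $\gamma'$ of $\gamma$. This pair cancels. In the surgered manifold, a meridian of $\gamma'$ is isotopic to the framed knot $\gamma$, as one sees by sliding it over $\gamma$. Consequently, $M(\gamma,J)$ is presented by taking the connected sum of $\gamma'$ with $J$.

This connected sum multiplies the invariant of the link, along $\gamma'$, by a Gaussian in one color without struts. Every tree in one color that has a vertex vanishes by AS. So this Gaussian is $1$ plus a series of diagrams that contain cycles. A cycle survives disjoint union and every gluing operation. After integrating over $\gamma$ and $\gamma'$, we see that $A_{M(\gamma,J)}-A_M$ is a series of connected diagrams with cycles, in the colors $s$ and $z_j$. In particular it has degree at least two, so (\ref{eq:value}) holds for both manifolds with the same $\Psi$.

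By Step 2, $\Psi$ is constant on the line through $W_1+W_2+A_M$ and $W_1+W_2+A_{M(\gamma,J)}$. Hence $f(M(\gamma,J))=f(M)$. \qed

\appendix
\section{Symplectic structures}

By work of Thurston (\cite{Th}) and of Friedl and Vidussi (\cite{FV}), the product $S^1\times M$ of a circle and a closed oriented 3-manifold is symplectic exactly when $M$ fibers over $S^1$. Combining this with Theorem \ref{theo:main} and Proposition \ref{pro:top}(b), we see that rational finite type invariants do not detect this property either.

\begin{corol}
Let $g\geq 2$ and let $J\subset S^3$ be a non-fibered knot. Then $S^1\times M_g(J)$ admits no symplectic structure, while $S^1\times\Sigma_g\times S^1$ is K\"ahler. Nevertheless, $M_g(J)$ and $\Sigma_g\times S^1$ have the same $\mathcal R$-valued finite type invariants of all orders.
\end{corol}

\end{document}
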